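\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{Periodicity of rational numbers under asymmetric tent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
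\maketitle

\begin{abstract}
We consider the asymmetric tent map with slopes $\alpha>1$ and $-\alpha/(\alpha-1)$, and the problem of Lagarias, Porta and Stolarsky of determining when all points of $\Q(\alpha)\cap[0,1]$ are eventually periodic. We show that this happens for only finitely many $\alpha$ of each degree, and for only finitely many totally real $\alpha$ altogether. For quadratic $\alpha$ we solve the problem completely. The results hold even if periodicity is required only of the rational points.
\end{abstract}

\section{Introduction}\label{sec:intro}

The arithmetic of asymmetric tent maps was investigated by Lagarias, Porta and Stolarsky in~\cite{LPS93,LPS94}. Given a real number $\alpha>1$, define $\beta>1$ by $\frac1\alpha+\frac1\beta=1$ and put
$$
T_\alpha(x)=\begin{cases}
\alpha x &\text{for } 0\leq x\leq \frac1\alpha,\\[1mm]
\beta(1-x) &\text{for } \frac1\alpha< x\leq 1.
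\end{cases}
$$
Iteration of $T_\alpha$ yields a numeration system with two bases, in which the base used at each step depends on the digit. We write $\Per(\alpha)$ for the set of points of $[0,1]$ whose orbit is eventually periodic. This set is always contained in the field $\Q(\alpha)$.

For the map $x\mapsto\theta x \bmod 1$ with a single slope $\theta>1$, periodicity is governed by the conjugates of $\theta$. Bertrand~\cite{B77} and Schmidt~\cite{S80} proved that for a Pisot number $\theta$ every point of $\Q(\theta)\cap[0,1)$ is eventually periodic. Schmidt also showed that periodicity of all rational points forces $\theta$ to be a Pisot or a Salem number. In particular, every degree provides infinitely many slopes with the periodicity property. For tent maps, the known sufficient condition is much more restrictive. One calls $\alpha$ a special Pisot number if both $\alpha$ and $\beta$ are Pisot numbers.

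\begin{theorem}[\cite{LPS93,Sm99}]\label{thm:known}
If $\alpha$ is a special Pisot number, then $\Per(\alpha)=\Q(\alpha)\cap[0,1]$. There are exactly eleven special Pisot numbers.
\end{theorem}

The first statement is due to Lagarias, Porta and Stolarsky, the second one to Smyth. The dynamics for these eleven parameters is further described in~\cite{LPS94} and by Scheicher, Sirvent and Surer~\cite{SSS16}.

The problem left open in~\cite{LPS93} is to determine all $\alpha$ with $\Per(\alpha)=\Q(\alpha)\cap[0,1]$. That paper gives necessary conditions in the spirit of Schmidt's theorem, and it proposes the real root of $X^5-X^3-1$, which is not a Pisot number, as a further candidate. Schmidt's method needs an absolute value of $\Q(\alpha)$ in which neither of the two slopes is contracting, and this leaves infinitely many parameters undecided already in degree two. For instance, it says nothing about $\alpha=1+u$, where $u>0$ is a quadratic unit of norm $-1$.

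In this paper we obtain obstructions from the absolute values in which \emph{both} slopes are contracting. We use only rational points. Let us say that $\alpha$ has Property (P) if
$$
\Q\cap[0,1]\subseteq\Per(\alpha).
$$
Our conditions involve the convex region
$$
\Omega=\Big\{z\in\CC: |z|<1 \text{ and } \Big|\frac{z}{z-1}\Big|<1\Big\}
=\big\{z\in\CC:|z|<1,\ \operatorname{Re}z<\tfrac12\big\}.
$$

\begin{maintheorem}\label{thm:A}
Let $\alpha>1$ have Property (P). Then $\alpha$ and $\beta$ are algebraic integers, and the following hold.
\begin{itemize}
\item[(1)] Every conjugate $z$ of $\alpha$ satisfies $|z|+\big|\frac{z}{z-1}\big|\geq1$.
\item[(2)] The number of conjugates of $\alpha$ in a compact set $E\subset\Omega$ is at most a constant $N(E)$ which does not depend on $\alpha$.
\item[(3)] If $\alpha$ has degree $d$ and is not a unit, then $|\Norm(\alpha)|\leq 2^d$, no conjugate of $\alpha$ lies in $\Omega$, and every real conjugate other than $\alpha$ is smaller than $-1$.
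\end{itemize}
\end{maintheorem}

Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}. In Section~\ref{sec:B} we deduce from it the following finiteness result, which has no counterpart for maps with a single slope.

\begin{maintheorem}\label{thm:B}
For every $d\geq1$, only finitely many numbers of degree $d$ have Property (P). Moreover, only finitely many totally real numbers, of all degrees together, have Property (P).
\end{maintheorem}

In degree two we settle the problem of Lagarias, Porta and Stolarsky completely. Throughout the paper, $\varphi=\frac12(1+\sqrt5)$.

\begin{maintheorem}\label{thm:C}
For a rational or quadratic number $\alpha>1$, the following are equivalent.
\begin{itemize}
\item[(1)] $\alpha$ has Property (P).
\item[(2)] $\Per(\alpha)=\Q(\alpha)\cap[0,1]$.
\item[(3)] $\alpha\in\{2,\varphi,\varphi^2\}$.
\end{itemize}
\end{maintheorem}

The proof is given in Section~\ref{sec:C}. The parameter $\sqrt2$ satisfies all the conditions of Theorem~\ref{thm:A}, and we exclude it by a parity argument which shows that the orbit of $\frac45$ is infinite. Section~\ref{sec:cubic} decides Property (P) for all cubic units but two. We do not obtain a full classification in degrees above two, nor do we prove that the set of all parameters with (P) is finite. The remaining difficulty is described in Section~\ref{sec:comments}.

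\section{Preliminaries}\label{sec:preli}

We write $T=T_\alpha$ and $K=\Q(\alpha)$, and we denote the two branches of $T$ by
$$
L(x)=\alpha x,\qquad R(x)=\beta(1-x).
$$
Their fixed points are $0$ and $\frac{\beta}{\beta+1}$, respectively. The definition of $\beta$ gives
\begin{equation}\label{eq:ab}
(\alpha-1)(\beta-1)=1\qquad\text{and}\qquad \alpha=(\alpha-1)\beta .
\end{equation}
A point $x$ is purely periodic if $T^n(x)=x$ for some $n\geq1$.

\begin{remark}\label{rem:inj}
Suppose that $T$ maps a set $X\subseteq[0,1]$ injectively into itself. Then every eventually periodic point of $X$ is purely periodic, since $T^{m+n}(x)=T^m(x)$ implies $T^n(x)=x$.
\end{remark}

Assume now that $\alpha$ is algebraic. For a place $v$ of $K$, let $K_v$ be the completion. We normalize $|\cdot|_v$ so that it extends the usual or the $p$-adic absolute value of $\Q$. If $\alpha$ is an algebraic integer, then
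\begin{equation}\label{eq:norm}
|\Norm(\alpha)|=\prod_{v\text{ finite}}|\alpha|_v^{-[K_v:\Q_p]},
\end{equation}
where $p$ stands for the rational prime below $v$. We call a place $v$ contracting if $|\alpha|_v<1$ and $|\beta|_v<1$. The archimedean place given by a conjugate $z$ of $\alpha$ is contracting precisely when $z\in\Omega$.

Let $V$ be a finite non-empty set of contracting places. We equip $K_V=\prod_{v\in V}K_v$ with the maximum norm and embed $K$ in it diagonally. The maps $L$ and $R$ extend to injective contractions of $K_V$. For an infinite word $w=w_1w_2\cdots$ over the alphabet $\{L,R\}$, put
$$
\pi_V(w)=\lim_{n\to\infty}w_1\circ w_2\circ\cdots\circ w_n(0).
$$
The map $\pi_V$ is continuous. Its image $\Lambda_V$ is the attractor of the two contractions in the sense of Hutchinson~\cite{H81}. It is compact, it satisfies $\Lambda_V=L(\Lambda_V)\cup R(\Lambda_V)$, and it contains the fixed point of every composition of $L$'s and $R$'s. In particular, $\Lambda_V$ contains $0$ and all purely periodic points of $T$. Such attractors were used in~\cite{LPS94} to describe purely periodic points for special Pisot numbers.

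\begin{definition}
The set $V$ is separated if $L(\Lambda_V)\cap R(\Lambda_V)=\emptyset$.
\end{definition}

For a separated set $V$, the map $\pi_V$ is injective. Hence $\Lambda_V$ is homeomorphic to $\{L,R\}^\N$, and so it is totally disconnected.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

We begin with the part of the statement which follows from known methods. The first item below is Schmidt's argument~\cite{S80} with rationals whose expansions have a prescribed prefix. See also~\cite{MP24} for periodically varying bases and~\cite{LPS93} for tent maps.

\begin{lemma}\label{l:expanding}
Let $\alpha$ have Property (P). Then
\begin{enumerate}
\item[1)] the only embedding $\sigma:K\to\CC$ with $|\sigma(\alpha)|>1$ and $|\sigma(\beta)|>1$ is the identity;
\item[2)] $\alpha$ and $\beta$ are algebraic integers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be such an embedding. Choose $C>0$ so that $|t|>C$ implies $|\sigma(\beta)(1-t)|>|t|$. If $y\in K\cap[0,1]$ and $|\sigma(y)|>C$, then the sequence $|\sigma(T^n(y))|$ is strictly increasing. Therefore $|\sigma(y)|\leq C$ for every $y\in\Per(\alpha)$.

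For $n\geq1$, take a rational $x_n$ with $0<\beta(1-\alpha x_n)<\alpha^{-n}$. Its orbit starts with the branch $L$, continues with $R$, and then uses $L$ at least $n$ times. Thus $T^{n+2}(x_n)=\alpha^n\beta(1-\alpha x_n)$. This point belongs to $\Per(\alpha)$, whence
$$
|1-\sigma(\alpha)x_n|\leq C\,|\sigma(\alpha)|^{-n}.
$$
As $x_n$ tends to $1/\alpha$, we obtain $\sigma(\alpha)=\alpha$, which proves Item 1).

If $\alpha$ were transcendental, the embedding given by $\alpha\mapsto\alpha+1$ would contradict Item 1). So $\alpha$ is algebraic. Suppose that one of $|\alpha|_v$, $|\beta|_v$ exceeds $1$ at a place $v$ above a prime $p$. By $\frac1\alpha+\frac1\beta=1$, the other one equals $1$. For $|y|_v>1$ we have $|L(y)|_v=|\alpha|_v|y|_v$ and $|R(y)|_v=|\beta|_v|y|_v$. Hence $|\cdot|_v$ never decreases along the orbit of $p^{-n}$, and one of the two branches increases it strictly. The cycle in which this orbit ends can use only the other branch, so it consists of the point $0$ or of the point $\frac{\beta}{\beta+1}$. This is impossible once $p^n>|\frac{\beta}{\beta+1}|_v$.
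\end{proof}

When $\alpha$ and $\beta$ are algebraic integers, \eqref{eq:ab} shows that $\alpha-1$ is a unit and that $|\alpha|_v=|\beta|_v$ at all finite places. A finite contracting place then exists if and only if $\alpha$ is not a unit.

The next lemma is our main tool. If the attractor is separated, an orbit which starts close to it but outside it can never enter it, although the distance tends to zero.

\begin{lemma}\label{l:trap}
Let $\alpha$ have Property (P). Then a separated set $V$ contains no archimedean place.
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,1)$ smaller than half of the distance between $L(\Lambda_V)$ and $R(\Lambda_V)$, and let $U$ be the open $\varepsilon$-neighbourhood of $\Lambda_V$ in $K_V$. The sets $L(U)$ and $R(U)$ lie in the $\varepsilon$-neighbourhoods of $L(\Lambda_V)$ and $R(\Lambda_V)$, respectively. They are therefore disjoint subsets of $U$. It follows that $T$ maps the set
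$$
X=\{x\in K\cap[0,1]: \text{the image of $x$ in $K_V$ lies in } U\}
$$
injectively into itself. By Property (P) and Remark~\ref{rem:inj}, every rational in $X$ is purely periodic, and so its image belongs to $\Lambda_V$.

Let $s\in(0,\varepsilon)$. By weak approximation, there are rationals $x_n$ which tend to $s$ in $\R$, and to $0$ in $\Q_p$ for each prime $p$ lying below a place of $V$. Since $0\in\Lambda_V$, we have $x_n\in X$ for large $n$. The closed set $\Lambda_V$ thus contains the point whose archimedean coordinates are all equal to $s$ and whose other coordinates are $0$. If $V$ had an archimedean place, these points would form a segment in the totally disconnected set $\Lambda_V$.
\end{proof}

We now express the overlap of the two parts of the attractor as the vanishing of a holomorphic function, as Barnsley and Harrington~\cite{BH85} did for pairs of maps with equal slopes. The point here is that one function vanishes at all the conjugates in $\Omega$ simultaneously.

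\begin{lemma}\label{l:zeros}
Every $\alpha$ with Property (P) satisfies Items (1) and (2) of Theorem~\ref{thm:A}.
\end{lemma}

\begin{proof}
Item (1) is trivial for $z\notin\Omega$. Let $z\in\Omega$, and let $V$ consist of the corresponding place. The diameter $D$ of $\Lambda_V$ is positive, since $\Lambda_V$ contains $0$ and $R(0)\neq0$. By Lemma~\ref{l:trap}, the sets $L(\Lambda_V)$ and $R(\Lambda_V)$ have a common point. Hence $D\leq |z|D+|\frac z{z-1}|D$, as required.

For Item (2), we let $z$ vary over $\Omega$. Put
$$
L_z(t)=zt,\qquad R_z(t)=\frac{z}{z-1}(1-t),\qquad \rho(z)=\max\Big\{|z|,\Big|\frac z{z-1}\Big|\Big\}<1 .
$$
For an infinite word $w$, let $g_w(z)$ be the limit of $(w_1)_z\circ\cdots\circ(w_n)_z(0)$. The terms of this sequence are rational functions of $z$ with real coefficients, and the $n$-th term differs from the preceding one by at most $\rho(z)^n$. Consequently, $g_w$ is holomorphic on $\Omega$ and
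$$
|g_w(z)|\leq\frac{\rho(z)}{1-\rho(z)},\qquad g_w(\bar z)=\overline{g_w(z)} .
$$
Consider the family $\mathcal F$ of all functions
$$
\Phi_{w,w'}(z)=1-g_{w'}(z)+(1-z)g_w(z).
$$
It does not depend on $\alpha$, it is uniformly bounded on compact subsets of $\Omega$, and all its members take the value $1$ at $z=0$. By Montel's theorem, every sequence in $\mathcal F$ has a subsequence converging locally uniformly to a holomorphic function, and this function is not identically zero. By Hurwitz's theorem, the number of zeros in a compact set $E$ stays bounded along the subsequence. Hence there is a constant $N(E)$ such that no member of $\mathcal F$ has more than $N(E)$ zeros in $E$.

Suppose that $\alpha$ has a conjugate in $\Omega$, and let $V$ be the set of all contracting archimedean places. Lemma~\ref{l:trap} provides words $w,w'$ with $L(\pi_V(w))=R(\pi_V(w'))$. This means that
$$
z\,g_w(z)=\frac z{z-1}\big(1-g_{w'}(z)\big)
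$$
for every conjugate $z\in\Omega$ of $\alpha$. As $z\neq0$, all these conjugates are zeros of $\Phi_{w,w'}$.
\end{proof}

It remains to treat non-units. For them, separation is automatic.

\begin{lemma}\label{l:finite}
Let $\alpha$ and $\beta$ be algebraic integers and let $v$ be a finite contracting place. Then $T$ maps
$$
X_v=\{x\in K\cap[0,1]:|x|_v<1\}
$$
injectively into itself, and every finite set of contracting places containing $v$ is separated.
\end{lemma}

\begin{proof}
For $y\in K_v$ with $|y|_v<1$ we have
\begin{equation}\label{eq:ultra}
|L(y)|_v<|\alpha|_v,\qquad |R(y)|_v=|\beta|_v=|\alpha|_v .
\end{equation}
So $L$ and $R$ map the open unit ball of $K_v$ onto disjoint subsets of the closed ball $\{|y|_v\leq|\alpha|_v\}$. The latter ball contains the $v$-coordinates of all points of the attractor, and both claims follow.
\end{proof}

Under Property (P), all rationals in $X_v$ are therefore purely periodic. That pure periodicity of rationals restricts the norm of a base and its positive conjugates was observed by Akiyama~\cite{A98}, and by Mas\'akov\'a and Pelantov\'a~\cite{MP24} for alternate bases. The following lemma is of the same nature.

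\begin{lemma}\label{l:nonunit}
Let $\alpha$ have Property (P) and suppose that it is not a unit. Then
\begin{enumerate}
\item[1)] all finite contracting places lie above the same rational prime $p$;
\item[2)] each of them satisfies $|\alpha|_v\geq\frac12$, with equality only if $K_v=\Q_2$;
\item[3)] no conjugate of $\alpha$ lies in the interval $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that contracting places $v,v'$ lie above distinct primes $p,p'$. A non-zero rational $x\in X_v\cap X_{v'}$ is purely periodic, and its cycle uses the branch $R$. Going back to the last use of $R$, we write $x=\alpha^{k-1}\beta(1-y)$ with $k\geq1$ and $y\in X_v\cap X_{v'}$. Then $|x|_v=|\alpha|_v^k$ and $|x|_{v'}=|\alpha|_{v'}^k$, so $|x|_v$ determines $|x|_{v'}$. The rationals $\frac{pp'}{pp'+1}$ and $\frac{pp'^2}{pp'^2+1}$ contradict this, and Item 1) is proved.

For Item 2), put $r=|\alpha|_v$ and fix $n\geq1$. Every rational $x\in X_v$, being purely periodic, equals $f(y)$, where $f$ is one of the $2^n$ compositions of $n$ branches and $y$ lies on the cycle of $x$. By~\eqref{eq:ultra} we have $|y|_v\leq r$, and so $|x-f(0)|_v\leq r^{n+1}$. The rationals of $X_v$ are dense in $p\Z_p$. Hence $p\Z_p$ is covered by the $2^n$ closed balls of radius $r^{n+1}$ centred at the points $f(0)$. Each of these balls meets $\Z_p$ in a set of diameter at most $r^{n+1}$, and thus of Haar measure at most $r^{n+1}$. Therefore
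$$
\frac1p\leq 2^nr^{n+1}\qquad\text{for all } n\geq1,
$$
which gives $r\geq\frac12$. If $r=\frac12$, then $p=2$, because $r$ is a rational power of $p$. The above inequality is then an equality, so each of the balls meets $\Z_2$. Taking $f=R\circ L^{n-1}$, we see that $\beta=f(0)$ is at distance at most $2^{-n-1}$ from $\Z_2$ for every $n$. Thus $\beta\in\Z_2$, and since $\beta$ generates $K$, we get $K_v=\Q_2$.

Finally, suppose that $\sigma(\alpha)\in(0,1)$ for an embedding $\sigma$, so that $\sigma(\beta)<0$. The point $x=\frac p{p+1}\in X_v$ is purely periodic. On the other hand, both maps $t\mapsto\sigma(\alpha)t$ and $t\mapsto\sigma(\beta)(1-t)$ send $(-\infty,x]$ into $(-\infty,x)$. Hence $\sigma(T^n(x))<x=\sigma(x)$ for all $n\geq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In view of Lemmas~\ref{l:expanding} and~\ref{l:zeros}, only Item (3) remains. The bound on the norm follows from~\eqref{eq:norm} and the first two items of Lemma~\ref{l:nonunit}, since the local degrees above $p$ sum to $d$. A conjugate in $\Omega$, together with a finite contracting place, would give a separated set by Lemma~\ref{l:finite}, contrary to Lemma~\ref{l:trap}. Thus a real conjugate $z\neq\alpha$ does not lie in $(-1,\frac12)$. It does not lie in $(0,1)$ by Lemma~\ref{l:nonunit}, nor in $(1,\infty)$ by Lemma~\ref{l:expanding}. As $z\neq\pm1$, we conclude that $z<-1$.
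\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

It is convenient to work with $1/\alpha$. By Item (1) of Theorem~\ref{thm:A}, every conjugate $a$ of $1/\alpha$ satisfies $|a|^{-1}+|1-a|^{-1}\geq1$. Since $\varphi^{-1}+\varphi^{-2}=1$, it follows that
\begin{equation}\label{eq:bound}
|a|\leq\varphi^2,\qquad\text{and}\qquad a\in[-\varphi,\varphi^2]\ \text{ if $a$ is real}.
\end{equation}

We bound the degree of totally real parameters separately for units and for non-units. The first case uses Fekete's discriminant argument~\cite{F23}.

\begin{lemma}\label{l:realunit}
Totally real units with Property (P) have bounded degree.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_d$ be the conjugates of the algebraic integer $1/\alpha$, and put $J=[-\frac{11}{10},\frac{21}{10}]$. If $a_i\notin J$, then $1/a_i$ belongs to the compact set $E=[-\frac{10}{11},\frac{10}{21}]\subset\Omega$. By Item (2) of Theorem~\ref{thm:A}, the number $m$ of conjugates in $J$ is at least $d-N$, where $N=N(E)$.

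The transfinite diameter of an interval is a quarter of its length, which for $J$ is $\frac45$. Hence, for all sufficiently large $m$, any $m$ points $t_i\in J$ satisfy $\prod_{i\neq j}|t_i-t_j|\leq(\frac9{10})^{m(m-1)}$. At most $2Nd$ ordered pairs of conjugates have a member outside $J$, and for these $|a_i-a_j|<6$ by~\eqref{eq:bound}. As the discriminant is a non-zero integer, we obtain for large $d$
$$
1\leq\prod_{i\neq j}|a_i-a_j|\leq\Big(\frac9{10}\Big)^{(d-N)(d-N-1)}6^{2Nd}.
$$
The right-hand side tends to $0$ as $d\to\infty$.
\end{proof}

\begin{lemma}\label{l:realnonunit}
Totally real non-units with Property (P) have bounded degree.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n$, with $n=d-1\geq1$, be the conjugates other than $\alpha$. By Item (3) of Theorem~\ref{thm:A}, we can write $z_i=-1-s_i$ with $s_i>0$. Since $\alpha-1$ is a unit and $|z_i-1|>2$, we have $\alpha<2$. The norms of $\alpha+1$ and $\alpha+2$ are non-zero integers, so
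$$
\prod_{i=1}^n s_i>\frac13\qquad\text{and}\qquad\prod_{i=1}^n|s_i-1|>\frac14 .
$$
Now $z_i^2=4s_i+(s_i-1)^2$, and the geometric mean is superadditive. Together with $|\Norm(\alpha)|\leq2^{n+1}$, this gives
$$
4^{1+1/n}\geq\Big(\prod_{i=1}^nz_i^2\Big)^{1/n}\geq4\cdot3^{-1/n}+16^{-1/n}.
$$
As $n\to\infty$, the left-hand side tends to $4$ and the right-hand side to $5$. So $n$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\alpha$ of degree $d$ have Property (P). The minimal polynomial of $1/\alpha$ over $\Z$ has leading coefficient $|\Norm(\alpha)|\leq2^d$, and its roots are bounded by~\eqref{eq:bound}. There are only finitely many such polynomials. The second statement follows from the first one and from Lemmas~\ref{l:realunit} and~\ref{l:realnonunit}.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

In this section, $x'$ denotes the conjugate of an element $x$ of a quadratic field.

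\begin{lemma}\label{l:quadratic}
If a quadratic number $\alpha$ has Property (P), then $\alpha\in\{\varphi,\varphi^2,\sqrt2\}$.
\end{lemma}

\begin{proof}
The number $u=\alpha-1$ is a positive unit. By Lemma~\ref{l:expanding} we have $\alpha'<1$, that is, $u'<0$. Hence $u^2-tu-1=0$ for an integer $t\neq0$, and $\Norm(\alpha)=(1+u)(1+u')=t$. The values $t=1$ and $t=-1$ give $\alpha=\varphi^2$ and $\alpha=\varphi$.

Otherwise $\alpha$ is not a unit, and Item (3) of Theorem~\ref{thm:A} yields $|t|\leq4$ and $u'<-2$. Then $u<\frac12$, so $t\in\{-2,-3,-4\}$. For $t=-3$, the number $\alpha$ generates an unramified prime ideal of norm $3$ in $\Q(\sqrt{13})$, and $|\alpha|_v=\frac13$ at the corresponding place. For $t=-4$, we have $\alpha=\sqrt5-1=2/\varphi$. The prime $2$ is inert in $\Q(\sqrt5)$, so $|\alpha|_v=\frac12$ with $K_v\neq\Q_2$. Both cases contradict Item 2) of Lemma~\ref{l:nonunit}. The value $t=-2$ gives $\alpha=\sqrt2$.
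\end{proof}

To exclude $\sqrt2$, we construct a function with values $\pm1$ which is preserved by $T$ at all points of an invariant set except one.

\begin{proposition}\label{p:sqrt2}
For $\alpha=\sqrt2$, the orbit of $\frac45$ is not eventually periodic.
\end{proposition}

\begin{proof}
Here $\beta=2+\sqrt2$. Consider the set
$$
X=\Big\{\frac y5\in[0,1]: y\in\sqrt2\,\Z[\sqrt2],\ y\notin5\Z[\sqrt2]\Big\}.
$$
For $\frac y5\in X$ we have $T(\frac y5)=\frac{y_1}5$, where
\begin{equation}\label{eq:step}
(y_1,y_1')=\begin{cases}
\big(\sqrt2\,y,\ -\sqrt2\,y'\big)&\text{if } y\leq5/\sqrt2,\\[1mm]
\big((2+\sqrt2)(5-y),\ (2-\sqrt2)(5-y')\big)&\text{if } y>5/\sqrt2 .
\end{cases}
\end{equation}
Thus $T(X)\subseteq X$. Moreover, $T$ is injective on $X$, by Lemma~\ref{l:finite} applied to the place above $2$.

The prime $5$ is inert in $\Z[\sqrt2]$, so the integer $yy'$ is not divisible by $5$. Using the Legendre symbol, define
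$$
S\Big(\frac y5\Big)=\sgn(y')\cdot\Big(\frac{yy'}{5}\Big)\in\{-1,1\}.
$$
By~\eqref{eq:step} we have $y_1y_1'\equiv\pm2yy'\pmod 5$. Both $2$ and $-2$ are quadratic non-residues modulo $5$, and so the Legendre symbol changes at every step. Again by~\eqref{eq:step}, and because $y'\notin\{0,5\}$, the sign of $y'$ changes at every step, except precisely when
\begin{equation}\label{eq:box}
5/\sqrt2<y\leq5\qquad\text{and}\qquad0<y'<5 .
\end{equation}
Let us solve~\eqref{eq:box}. Write $y=2n+m\sqrt2$ with $m,n\in\Z$. Then $4n=y+y'$ lies strictly between $3$ and $10$, so $n\in\{1,2\}$. For $n=1$, the inequality $y>5/\sqrt2>3.5$ requires $m\geq2$, and then $y'<0$. For $n=2$, the bounds on $y$ give $m=0$. Hence $y=4$ is the only solution, and for $x\in X$ we have
$$
S(T(x))\neq S(x)\iff x=\tfrac45 .
$$

If $\frac45$ were eventually periodic, it would be purely periodic by Remark~\ref{rem:inj}. The function $S$ would then change its value exactly once around the cycle, which is impossible.
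\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $\alpha=2,\varphi,\varphi^2$ we have $\beta=2,\varphi^2,\varphi$, respectively, so (3) implies (2) by Theorem~\ref{thm:known}. Clearly (2) implies (1). Assume (1). If $\alpha$ is rational, then the positive unit $\alpha-1$ equals $1$. If $\alpha$ is quadratic, then (3) follows from Lemma~\ref{l:quadratic} and Proposition~\ref{p:sqrt2}.
\end{proof}

\section{The class of cubic units}\label{sec:cubic}

The finite lists of candidates provided by Theorem~\ref{thm:A} can be quite short. We illustrate this on cubic units.

\begin{proposition}\label{p:cubic}
Let $\alpha>1$ be a cubic unit different from $2\cos\frac\pi7$ and $1+2\cos\frac{2\pi}7$. Then $\alpha$ has Property (P) if and only if it is a special Pisot number.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:known}, only one implication needs a proof. Let $\alpha$ have Property (P), and let $f$ be the monic minimal polynomial of $a=1/\alpha$. Both $a$ and $1-a=1/\beta$ are units, so $f(0),f(1)\in\{-1,1\}$. By Lemma~\ref{l:expanding}, $a$ is the only root of $f$ in $(0,1)$. Therefore $f(0)=-e$ and $f(1)=e$ with $e=\pm1$, and
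$$
f(X)=X(X-1)(X-k)+e(2X-1)\qquad\text{for some } k\in\Z .
$$
By~\eqref{eq:bound}, the real roots of $f$ lie in $[-\varphi,\varphi^2]$. Consequently,
$$
0\leq f(\varphi^2)=\varphi^3(\varphi^2-k+e)\qquad\text{and}\qquad 0\geq f(-\varphi)=-\varphi^3(\varphi+k+e),
$$
that is, $-1-e\leq k\leq2+e$.

For $e=-1$, the values $k=1$ and $k=0$ give the two excluded numbers. For $e=1$, the values $k=1,2,3$ give polynomials with discriminants $-23,-31,-23$. The values $k=0,-1,-2$ are obtained from these by replacing $a$ with $1-a$. In all six cases, the other two roots $c,\bar c$ of $f$ are non-real. From $f(0)=-1$ and $f(1)=1$ we get $|c|^2=\alpha>1$ and $|1-c|^2=\beta>1$. Hence $\alpha$ and $\beta$ are Pisot numbers.
\end{proof}

\section{Comments}\label{sec:comments}

Theorem~\ref{thm:B} leaves open whether the set of all $\alpha$ with Property (P) is finite. The difficulty comes from the archimedean places at which one slope is contracting and the other one is expanding. Neither Lemma~\ref{l:expanding} nor Lemma~\ref{l:trap} applies to such a place, and the size of the conjugate orbit there depends on how often each branch is used. Both numbers excluded from Proposition~\ref{p:cubic} have a place of this kind, and so does the real root of $X^5-X^3-1$. We do not know whether these three numbers have Property (P).

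For an individual orbit, this question resembles the $3x+1$ problem. The parameter $\sqrt2$ is also of the mixed type, and Proposition~\ref{p:sqrt2} exhibits an infinite orbit without giving any information about the frequencies of the branches. Its proof relies on two facts: the map is injective on a suitable invariant set, and the conjugate orbit lies on a line, so that the exceptional set~\eqref{eq:box} is finite. Injectivity is available for all non-units that are not already excluded by Lemma~\ref{l:expanding}. It would be interesting to find a substitute for the second fact in fields of higher degree.

\end{document}
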